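# Optimal measurement cost of the quantum natural gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many circuit repetitions are needed to obtain one natural gradient step of a variational circuit with $\nu$ parameters, regularisation $\eta$ and precision $\epsilon$. The bound of van Straaten and Koczor scales as $\nu^4/(\eta^4\epsilon^2)$ in the worst case. We reduce this to $\nu^2/(\eta^2\epsilon^2)$ by reading the metric from a logarithmic-size register, and prove that no protocol with a bounded number of ansatz calls per repetition does better. For a circuit with $a$ commuting layers, a protocol with one ancilla and no quantum memory needs $O(a\nu^2)$ repetitions, which is optimal among single-copy protocols at fixed $\eta$. Estimating matrix entries one at a time costs $\Theta(\nu^3)$, and unrestricted coherent algorithms cost $\tilde\Theta(\nu^{3/2}/(\eta\epsilon))$. All bounds hold at finite sample size.

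## I. Introduction

Natural gradient descent, imaginary time evolution and variational simulation all update circuit parameters by solving a linear system whose matrix must be measured [1–3]. Van Straaten and Koczor [4] bounded the resulting sampling cost by propagating shot noise to first order. For the matrix and the gradient they obtained

$$
N_F\le 2f_F\,\epsilon^{-2}\nu^4S_F^2\lVert g\rVert_\infty^2,\qquad N_g\le \bar N_g:=2\epsilon^{-2}\nu^2S_FS_{\mathcal H}. \tag{1}
$$

Here $f_F$ is a constant, $S_F\le\eta^{-2}$ is the mean squared eigenvalue of the regularised inverse metric, and $S_{\mathcal H}$ bounds the single-shot variance of a gradient entry. They also optimised the allocation of shots among the entries.

Later work has followed three directions.

- Stochastic or surrogate metrics reduce the number of distinct circuits per iteration, or change the equation being solved [5–8]. Reference [7] also gives sample-complexity upper bounds.
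- Commuting generators can be measured together. This gives the whole metric cheaply if all generators commute [9], or if the blocks obey fixed commutation relations [10]. For general circuits it gives the gradient through the reversed Hadamard test [11].
- Collective measurements reduce the cost of gradients [12], and shadow tomography now needs only polylogarithmically many copies [13]. That copy count does not include the ansatz calls needed to perform the measurement. Block encodings of the geometric tensor have also been constructed [14].

For general circuits we know of no earlier bound on the total number of ansatz calls that is below cubic in $\nu$, and of no matching lower bound. We give both, in several measurement models.

### A. Variational circuits and the natural gradient

We consider noiseless states $|\psi\rangle=U|0\rangle$ with

$$
U=W_aL_a\cdots W_1L_1W_0,\qquad L_\ell=\prod_{k\in\text{layer }\ell}e^{-i\theta_kP_k/2}.
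$$

The $W_\ell$ are arbitrary fixed unitaries. The $\nu$ generators $P_k$ are Pauli strings that commute within each layer. Every circuit of Pauli rotations has this form with $a\le\nu$. The Hamiltonian is a sum of Pauli strings, $\mathcal H=\sum_lh_l\sigma_l$, and we write $\Lambda=\sum_l|h_l|$.

Let $|\phi_k\rangle=2i\,\partial_k|\psi\rangle$ be the unit vector obtained by inserting $P_k$ into the circuit. Put $\mu_k=\langle\psi|\phi_k\rangle\in\mathbb R$ and $G_{kl}=\mathrm{Re}\langle\phi_k|\phi_l\rangle$. The quantum Fisher matrix, the energy gradient and the natural gradient are

$$
F=G-\mu\mu^T,\qquad g_k=\mathrm{Re}\langle\phi_k|i\mathcal H|\psi\rangle,\qquad v=(F+\eta)^{-1}g ,
$$

with $0<\eta\le1$. As in [4], an estimate has *precision* $\epsilon$ if $\mathbb E\lVert\hat v-v\rVert^2\le\epsilon^2$. We also use $\Gamma=g^Tv$. Lemma 1 shows that

$$
\Gamma\le\min\{\mathrm{Var}_\psi\mathcal H,\ \lVert g\rVert^2/\eta\}\le\Lambda^2,\qquad
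\lVert v\rVert\le\min\{\Lambda/(2\sqrt\eta),\ \lVert g\rVert/\eta\}. \tag{2}
$$

### B. Measurement models

The blocks $W_\ell$ are black boxes. A *call* is one forward or backward pass through the ansatz or part of it. It may be controlled, and arbitrary operations may be inserted between gates. We distinguish four models, all of which may be adaptive.

- **Entrywise.** Each repetition returns one outcome $\pm1$ whose mean is some $\mu_k$, $G_{kl}$, $F_{kl}$ or Pauli component of $g_k$. This covers Hadamard and SWAP tests of single entries, with any shot allocation.
- **Single-copy.** Each repetition uses $W_0$ once, to prepare $W_0|0\rangle$, and is otherwise arbitrary. Only classical data survive it.
- **Joint.** Each repetition makes at most $D$ calls on fresh registers. Its output may be stored and measured jointly with other outputs between repetitions. Stored qubits do not enter later calls.
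- **Coherent.** Any quantum algorithm is allowed, including calls to the complex-conjugate circuit.

The cost is the number of repetitions in the first three models and the total number of calls in the last.

## II. Upper bounds on the measurement cost

Let $V$ bound the total variance $\mathbb E\lVert\hat g-g\rVert^2$ of an unbiased gradient estimator that uses one repetition. Any such estimator may be used below. The reversed Hadamard test gives $V\le a\nu\Lambda^2$ with two calls (Lemma 2).

Our first protocol never forms the matrix. It samples products $Fx$, reading a whole layer of components in each shot, and feeds them to a stochastic linear solver.

**Theorem 1.** *Let $R\ge\lVert v\rVert$ be known and let $\epsilon\le R$. A single-copy protocol with one ancilla qubit and at most two calls per repetition reaches precision $\epsilon$ with at most*

$$
\frac{32\,a\nu^2R^2+8V}{\eta^2\epsilon^2}
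$$

*repetitions. In particular, $16\,a\nu^2\Lambda^2/(\eta^3\epsilon^2)$ repetitions suffice for $\epsilon\le\Lambda/(2\sqrt\eta)$.*

With $R=\sqrt\nu\lVert g\rVert_\infty/\eta$, the first term is $32a\nu^3\lVert g\rVert_\infty^2/(\eta^4\epsilon^2)$. This improves Eq. (1) by a factor of order $\nu/a$. No relation between different layers is assumed.

Our second protocol removes the factor $a$ and one power of $1/\eta$. Let an index register decide which generator is inserted. One forward pass then prepares

$$
\frac1{\sqrt2}|0\rangle|\psi\rangle+\frac1{\sqrt{2\nu}}\sum_{k=1}^\nu|k\rangle|\phi_k\rangle . \tag{3}
$$

After the system is discarded, the index register holds the Gram matrix of these vectors as its density matrix. The same encoding is used for kernel matrices in [15]. We estimate this density matrix by the tomography procedure of [16–18].

**Theorem 2.** *For $n\ge32(\nu+1)^2$, a joint measurement of the $n$ index registers from $n$ forward passes yields a positive semidefinite $\hat F$ such that, for every $u\in\mathbb R^\nu$,*

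$$
\mathbb E\big\lVert(\hat F+\eta)^{-1}u-(F+\eta)^{-1}u\big\rVert^2\le\frac{100(\nu+1)^2}{\eta^2n}\;u^T(F+\eta)^{-1}u. \tag{4}
$$

*Consequently, precision $\epsilon$ is reached with*

$$
N_F=\Big\lceil100(\nu+1)^2\Big(\frac{4\Gamma}{\eta^2\epsilon^2}+\frac1\eta\Big)\Big\rceil,\qquad N_g=\Big\lceil\frac{4V}{\eta^2\epsilon^2}\Big\rceil ,
$$

*where $\Gamma$ may be replaced by any upper bound. For $\epsilon\le\Lambda/\sqrt\eta$ the total is $O(\nu^2\Lambda^2/(\eta^2\epsilon^2))$.*

The gain in $\eta$ arises because the tomography error is an isotropic perturbation of a *square root* of the metric. Directions in which $F$ is small therefore receive little noise.

Deep circuits reduce the cost further. We treat $v$ as a regularised least-squares solution, as in [19], and apply singular value transformation to the Jacobian of the circuit.

**Theorem 3.** *For $\epsilon\le\Lambda/\sqrt\eta$, a coherent algorithm reaches precision $\epsilon$ with $\tilde O(\nu^{3/2}\Lambda/(\eta\epsilon))$ calls, where $\tilde O$ hides logarithmic factors.*

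## III. Lower bounds on the measurement cost

A single family of circuits shows that these protocols are close to optimal. Its input state has a small component on which many generators act in the same way. This makes $v$ very sensitive to that component.

**Theorem 4.** *Let $\nu\ge3$, $2\le a\le\nu$ and $\epsilon\le10^{-3}\Lambda/\sqrt\eta$. Suppose a protocol reaches precision $\epsilon$ for all circuits with $\nu$ parameters and at most $a$ layers, on any number of qubits, and all Hamiltonians with the given $\Lambda$. Then its cost is*

1. *$\Omega(\nu^3\Lambda^2/(\eta^3\epsilon^2))$ in the entrywise model;*
2. *$\Omega(a\nu^2\Lambda^2/(\eta^2\epsilon^2))$ in the single-copy model;*
3. *$\Omega(\nu^2\Lambda^2/(D^2\eta^2\epsilon^2))$ in the joint model;*
4. *$\Omega(\nu^{3/2}\Lambda/(\eta\epsilon))$ in the coherent model.*

*These bounds hold even if $g$ is given exactly, $\mathcal H$ is a single Pauli term, and only $W_0$ is unknown.*

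By Eq. (2), the zero vector already has precision $\Lambda/(2\sqrt\eta)$. The theorem thus covers the whole nontrivial range of $\epsilon$, up to a constant.

If every rotation is treated as its own layer, the protocol of Theorem 1 is entrywise. We therefore obtain the following summary.

**Result 1.** *In the range of Theorem 4, the worst-case costs satisfy the following bounds, up to constant factors.*

| Model | Upper bound | Lower bound |
|---|---|---|
| Eq. (1), from [4] | $\nu^4\Lambda^2/(\eta^4\epsilon^2)$ | |
| Entrywise | $\nu^3\Lambda^2/(\eta^3\epsilon^2)$ | the same |
| Single-copy | $a\nu^2\Lambda^2/(\eta^3\epsilon^2)$ | $a\nu^2\Lambda^2/(\eta^2\epsilon^2)$ |
| Joint, constant $D\ge2$ | $\nu^2\Lambda^2/(\eta^2\epsilon^2)$ | the same |
| Coherent | $\nu^{3/2}\Lambda/(\eta\epsilon)$, times logarithms | $\nu^{3/2}\Lambda/(\eta\epsilon)$ |

In particular, no redistribution of shots among matrix entries can match Theorem 2, or Theorem 1 when $a\ll\nu$.

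## IV. Scaling with the iterations and the system size

The quantity $\Gamma$ is the first-order energy decrease per unit step length. As an optimisation converges, the matrix cost in Theorem 2 falls in proportion to $\Gamma$, down to $O(\nu^2/\eta)$.

For the system size, fix $\eta$ and $\epsilon$. Since $\mathrm{Tr}F\le\nu$, Jensen's inequality gives $S_F\ge(1+\eta)^{-2}$. Hence $S_F=\Theta(1)$ and $\bar N_g=\Theta(\nu^2S_{\mathcal H})$.

Reference [4] considers $N$ qubits, $\nu=O(Na)$ with polylogarithmic $a$, bounded $\lVert g\rVert_\infty$, and $S_{\mathcal H}$ of order $N^b$. With $S_F=\Theta(1)$, its argument makes the matrix cost negligible relative to $\bar N_g$ for $b>2$.

**Result 2.** *Under these assumptions, the matrix cost of the one-ancilla protocol is $\tilde O(N^{1-b})\,\bar N_g$, which is negligible for every $b>1$. At $b=1$, no protocol with constant $D$ makes it negligible in the worst case.*

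The first statement follows from Theorem 1 with $R=O(\sqrt\nu)$. For the second, take the circuits in the proof of Theorem 4(3) with $a=2$ and $\Lambda^2=\Theta(\nu)$. They have $N=\Theta(\nu)$, bounded $\lVert g\rVert_\infty$ and $S_{\mathcal H}=\Theta(N)$. Both the lower bound and $\bar N_g$ are then of order $\nu^3$.

Theorem 2 also gives a comparison that needs none of these assumptions. If the $r_h$ Pauli terms are measured separately, then $S_{\mathcal H}=r_h\sum_lh_l^2\ge\Lambda^2\ge\Gamma$. So $N_F=O(\bar N_g+\nu^2)$ for every Hamiltonian, depth and iteration.

## V. Discussion and conclusion

We have determined the worst-case cost of a natural gradient step in the entrywise and joint models up to constants, and in the coherent model up to logarithms. In the single-copy model the dependence on $\nu$, $a$, $\Lambda$ and $\epsilon$ is tight, and a factor $1/\eta$ remains open.

Whether the metric is cheap depends on how the gradient is measured. Its cost is of at most the same order as the entry-by-entry gradient bound. A layerwise gradient, however, costs only $O(a\nu)$ repetitions, whereas the metric can require $\Omega(\nu^2)$.

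The results have the following limits.

- They concern noiseless Pauli rotations. We do not treat the noisy circuits and multi-term generators that [4] also discusses.
- We count ansatz calls and not auxiliary gates. Theorem 2 stores $O(n\log\nu)$ qubits, and we do not give an efficient circuit for its final measurement. Theorem 1 is the protocol suited to near-term hardware.
- Protocols that invert $W_0$, such as overlap measurements, fall under Theorem 4(3) but not Theorem 4(2).
- The lower bounds are worst-case statements, and structured circuits can be cheaper.

## Appendix A: Variances of the single-copy estimators

**Lemma 1.** *We have $0\preceq F$ and $\mathrm{Tr}F\le\nu$, and Eq. (2) holds.*

*Proof.* Let $J$ have columns $(1-|\psi\rangle\langle\psi|)|\phi_k\rangle$, and put $|\xi\rangle=i(1-|\psi\rangle\langle\psi|)\mathcal H|\psi\rangle$. Then

$$
F=\mathrm{Re}\,J^\dagger J,\qquad g=\mathrm{Re}\,J^\dagger\xi,\qquad\lVert\xi\rVert^2=\mathrm{Var}_\psi\mathcal H\le\Lambda^2 .
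$$

The columns have norm at most one, which gives the claims about $F$. Regard $J$ as a real-linear map with singular values $\sigma$. The inequalities $\sigma^2/(\sigma^2+\eta)\le1$ and $\sigma/(\sigma^2+\eta)\le1/(2\sqrt\eta)$ give $\Gamma\le\lVert\xi\rVert^2$ and $\lVert v\rVert\le\lVert\xi\rVert/(2\sqrt\eta)$. The other bounds follow from $(F+\eta)^{-1}\preceq1/\eta$. ∎

**Lemma 2.** *For any $x\in\mathbb R^\nu$, three repetitions give an unbiased estimate of $Fx$ with total variance at most $2a\nu\lVert x\rVert_1^2$. One repetition gives an unbiased estimate of $g$ with total variance at most $a\nu\Lambda^2$.*

*Proof.* For $x=0$ output zero. Otherwise draw $j$ with probability $|x_j|/\lVert x\rVert_1$, and draw a layer $\ell$ uniformly. Run the circuit to gate $j$ and apply $P_j$, controlled on an ancilla in $|+\rangle$. Then run forwards or backwards to layer $\ell$.

Measure $X$ on the ancilla, with outcome $s_0$, and measure all generators of layer $\ell$. Collect their outcomes in $s\in\mathbb R^\nu$, with zeros outside the layer. For $k$ in the layer, $\mathbb E[s_0s_k\mid j,\ell]=G_{kj}$. Moreover $\mathbb E\lVert s\rVert^2=\nu/a$. Thus $a\lVert x\rVert_1\mathrm{sgn}(x_j)s_0s$ has mean $Gx$ and second moment $a\nu\lVert x\rVert_1^2$.

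In a second repetition, measure a uniformly random layer with no insertion. The vector $as$ has mean $\mu$ and second moment $a\nu$. In a third, draw $j$ afresh and measure $P_j$ at its layer. Multiplying the outcome by $\lVert x\rVert_1\mathrm{sgn}(x_j)$ gives an estimate of $\mu^Tx$ of modulus $\lVert x\rVert_1$.

The product of these last two estimates has mean $\mu\mu^Tx$ and second moment $a\nu\lVert x\rVert_1^2$. Subtracting it from the first estimate proves the claim, since independent variances add.

For $g$, replace the controlled $P_j$ by a controlled $i\sigma_l$ at the end of the circuit, where $l$ is drawn with probability $|h_l|/\Lambda$. Output $a\Lambda\,\mathrm{sgn}(h_l)s_0s$. This is a randomised form of the test in [11]. ∎

### Proof of Theorem 1

We use the standard step size for strongly convex stochastic optimisation [20]. Let $\Pi$ project onto the ball of radius $R$, set $x_1=0$, and iterate

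$$
x_{t+1}=\Pi\Big[x_t-\frac{\widehat{Fx_t}+\eta x_t-\hat g_t}{\eta t}\Big].
$$

Here $\hat g_t$ averages $\lceil V/(a\nu^2R^2)\rceil$ fresh gradient samples. Since $\lVert x_t\rVert_1^2\le\nu R^2$, the noise $\zeta_t$ in the numerator has conditional mean zero and variance at most $3a\nu^2R^2$.

Put $e_t=x_t-v$. Projection does not increase the distance to $v$, so

$$
\lVert e_{t+1}\rVert\le\Big\lVert\Big(1-\frac1t\Big)e_t-\frac{Fe_t+\zeta_t}{\eta t}\Big\rVert .
$$

Square this, and use $e_t^TFe_t\ge0$ and $\lVert Fe_t\rVert\le2\nu R$, to obtain

$$
t^2\,\mathbb E\lVert e_{t+1}\rVert^2\le(t-1)^2\,\mathbb E\lVert e_t\rVert^2+7a\nu^2R^2/\eta^2 .
$$

Summing gives $\mathbb E\lVert e_{T+1}\rVert^2\le7a\nu^2R^2/(\eta^2T)$. It suffices to take

$$
T=\lceil7a\nu^2R^2/(\eta\epsilon)^2\rceil\le8a\nu^2R^2/(\eta\epsilon)^2 .
$$

Each step uses at most $4+V/(a\nu^2R^2)$ repetitions, which proves the bound. The special case follows with $R=\Lambda/(2\sqrt\eta)$ and $V=a\nu\Lambda^2$. ∎

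## Appendix B: Propagating the tomography error

Put $d=\nu+1$. Let $K$ have columns $\sqrt\nu\,\psi,\phi_1,\dots,\phi_\nu$, indexed from zero. The index register in Eq. (3) has the state $\rho=(K^\dagger K)^T/(2\nu)$, and

$$
\mathrm{Re}\,K^\dagger K=\begin{pmatrix}\nu&\sqrt\nu\,\mu^T\\ \sqrt\nu\,\mu&G\end{pmatrix}.
$$

The Schur complement of the top-left entry is $F$. We use two known facts.

- There is a channel that maps $\rho^{\otimes n}$ to $n$ copies of one uniformly random purification of $\rho$ in $\mathbb C^d\otimes\mathbb C^d$ ([16]; Theorem 1.1 of [17]).
- Hayashi's measurement on $|\varphi\rangle^{\otimes n}$ returns a unit vector $\hat\varphi$ whose density relative to Haar measure is proportional to $|\langle\hat\varphi|\varphi\rangle|^{2n}$ [18].

Apply the channel and then the measurement, and condition on the purification. Every purification is the vectorisation of a $d\times d$ matrix with Gram matrix $K^\dagger K$, divided by $\sqrt{2\nu}$. From now on $K$ denotes that matrix. Up to an irrelevant phase, the rescaled outcome is

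$$
\hat K=cK+B,\qquad c=\sqrt{1-\tau},\qquad B=\sqrt{2\nu\tau}\;\Xi .
$$

Here $\tau\sim\mathrm{Beta}(d^2-1,n+1)$. The matrix $\Xi$ is independent of $\tau$ and uniform on the Frobenius unit sphere orthogonal to $K$. We define $\hat F$ as the Schur complement of the top-left entry of $\mathrm{Re}\,\hat K^\dagger\hat K$. It is positive semidefinite and almost surely defined.

We have $\mathbb E\tau=(d^2-1)/(n+d^2)\le d^2/n$ and $\mathrm{Var}\,\tau\le d^2/n^2$. For $n\ge32d^2$, Chebyshev's inequality gives

$$
\Pr(\tau>1/16)\le1024\,d^2/n^2\le32/n. \tag{B1}
$$

For any fixed matrix $A$, $\mathbb E|\mathrm{Tr}A^\dagger\Xi|^2\le\lVert A\rVert_{\rm Frob}^2/(d^2-1)$. Summing over $d$ components shows that, for any fixed vector $y$,

$$
\mathbb E\lVert By\rVert^2,\ \ \mathbb E\lVert B^\dagger y\rVert^2\le2d^2\lVert y\rVert^2/n. \tag{B2}
$$

### Proof of Theorem 2

Write real $d$-vectors as $x=(x_0,x')$. Put $M=\mathrm{Re}\,K^\dagger K+\eta\,\mathrm{diag}(0,1,\dots,1)$, and define $\hat M$ in the same way from $\hat K$. Solve $Mx=\hat M\hat x=(0,u)$. Then $x'=(F+\eta)^{-1}u$ and $\hat x'=(\hat F+\eta)^{-1}u$.

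Let $\Gamma_u=u^Tx'=\lVert Kx\rVert^2+\eta\lVert x'\rVert^2$. Since $x_0=-\mu^Tx'/\sqrt\nu$ and $\lVert\mu\rVert\le\sqrt\nu$,

$$
\lVert Kx\rVert^2\le\Gamma_u,\qquad\lVert x\rVert^2\le2\Gamma_u/\eta. \tag{B3}
$$

Set $e=\hat x-x$ and $q^2=e^T\hat Me=\lVert\hat Ke\rVert^2+\eta\lVert e'\rVert^2$.

Suppose first that $\tau\le1/16$. The zeroth column of $\hat K$ has norm at least $(\sqrt{15/16}-\sqrt{1/8})\sqrt\nu\ge\frac35\sqrt\nu$, and $\lVert\hat K\rVert_{\rm Frob}=\sqrt{2\nu}$. Hence

$$
|e_0|\le\tfrac53\big(\lVert\hat Ke\rVert+\sqrt2\lVert e'\rVert\big)\le\tfrac53\sqrt{3/\eta}\;q .
$$

It follows that $\lVert e\rVert^2\le28q^2/(3\eta)$, and so $\lVert e\rVert/c\le\sqrt{10/\eta}\;q$.

Next, $\hat Me=(M-\hat M)x$, and we have the exact identity

$$
K^\dagger K-\hat K^\dagger\hat K=\hat K^\dagger\Big(\frac\tau cK-B\Big)-\frac1cB^\dagger K .
$$

Taking the inner product with $e$ and dividing by $q$ gives

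$$
q\le\frac\tau c\lVert Kx\rVert+\lVert Bx\rVert+\sqrt{10/\eta}\,\lVert B^\dagger Kx\rVert .
$$

Using $\tau^2/c^2\le\tau$ together with (B2) and (B3),

$$
\mathbb E\big[\lVert e'\rVert^2\,\mathbf 1_{\tau\le1/16}\big]\le\frac3\eta\cdot\frac{d^2\Gamma_u}n\Big(1+\frac4\eta+\frac{20}\eta\Big)\le\frac{75\,d^2\Gamma_u}{\eta^2n}.
$$

Now suppose that $\tau>1/16$. Both regularised inverses lie between $0$ and $1/\eta$, so $\lVert e'\rVert^2\le\lVert u\rVert^2/\eta^2\le d\,\Gamma_u/\eta^2$. By (B1), this event contributes at most $32d\,\Gamma_u/(\eta^2n)\le16d^2\Gamma_u/(\eta^2n)$. Adding the two contributions proves Eq. (4).

Finally, let $u$ be an independent average of $N_g$ gradient samples. Then

$$
\mathbb E\lVert(F+\eta)^{-1}u-v\rVert^2\le\epsilon^2/4,\qquad\mathbb E\,\Gamma_u\le\Gamma+\eta\epsilon^2/4 .
$$

With $n=N_F$, the expectation of the right side of Eq. (4) is at most $\epsilon^2/4$. The triangle inequality gives precision $\epsilon$. ∎

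## Appendix C: Coherent estimation

We use three known results.

- If a unitary has a block $A$, and $p$ is a real odd polynomial bounded by one on $[-1,1]$, then $O(\deg p)$ uses of the unitary and its inverse implement a block in which $p$ is applied to the singular values of $A$ [21].
- If $f$ is analytic and bounded by $C$ in the Bernstein ellipse of parameter $\varrho$, its degree-$q$ Chebyshev truncation has error at most $2C\varrho^{-q}/(\varrho-1)$ on $[-1,1]$ ([22], Theorem 8.2).
- The expectation values of $\nu$ known observables of norm at most one can all be estimated to error $\delta'$, with probability $2/3$, from $\tilde O(\sqrt\nu/\delta')$ uses of a state-preparation unitary and its inverse [23].

### Proof of Theorem 3

Take $J$ and $\xi$ from Lemma 1. Map $|k\rangle|0\rangle$ to $|k\rangle|\phi_k\rangle$ and apply $U^\dagger$. Project the index onto its uniform superposition and the system onto the complement of $|0\rangle$. The resulting block is $A_0=U^\dagger J/\sqrt\nu$. A linear combination of the Pauli terms, with the same system projection, prepares the flagged vector $y_0=U^\dagger\xi/\Lambda$.

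Let an extra qubit in $|+\rangle$ choose between these circuits and their complex conjugates. With $O(1)$ calls we obtain

$$
A=\frac1{\sqrt2}\begin{pmatrix}A_0\\ \bar A_0\end{pmatrix},\qquad y=\frac1{\sqrt2}\begin{pmatrix}y_0\\ \bar y_0\end{pmatrix},\qquad A^\dagger A=\frac F\nu,\qquad A^\dagger y=\frac g{\Lambda\sqrt\nu}.
$$

Put $\kappa=\sqrt{\eta/\nu}$ and $f(\sigma)=\kappa\sigma/(\sigma^2+\kappa^2)$. Then $v=(\Lambda/\sqrt\eta)f(A^\dagger)y$, where $f$ acts on singular values.

We have $|f|\le1/2$ on the real line and $|f|\le2$ for $|\mathrm{Im}\,\sigma|\le\kappa/2$. Set $\delta=\sqrt\eta\,\epsilon/(3\Lambda)\le1/3$. There is thus an odd polynomial $p$ of degree $O(\kappa^{-1}\log(1/\kappa\delta))$ that is within $\delta$ of $f$ and bounded by one on $[-1,1]$.

We can therefore prepare a state whose flagged amplitudes form the real vector $w=p(A^\dagger)y$, with $\lVert w-\sqrt\eta\,v/\Lambda\rVert\le\delta$. Use a control qubit to superpose this state equally with a fixed reference state. Each $w_k$ is then the expectation value of a known observable of norm one.

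Estimate all $w_k$ to error $\delta/\sqrt\nu$, using $\tilde O(\nu/\delta)$ preparations. Take coordinatewise medians of $O(\log(\nu/\delta))$ runs and clip to $[-1,1]$. This makes the root-mean-square error in $w$ at most $2\delta$. Rescaling gives precision $\epsilon$, with $\tilde O(\nu/(\kappa\delta))=\tilde O(\nu^{3/2}\Lambda/(\eta\epsilon))$ calls. ∎

## Appendix D: Lower bounds

### 1. The circuits

By rescaling we may take $\Lambda=1$. Set

$$
r=\min\{a-1,\lfloor\nu/3\rfloor\},\qquad w=\lfloor\nu/(3r)\rfloor,\qquad m=rw ,
$$

so that $r\ge a/6$ and $m\ge\nu/6$. The circuit acts on two control qubits, a register $S$ of $m$ qubits, and an environment of $m+1$ qubits.

Divide $S$ into $r$ groups of size $w$. Let $Q_k$ be $X$ on qubit $k$ of $S$ times $Z$ on all qubits of earlier groups. These real Pauli strings commute within a group and anticommute between groups. No nonempty product of distinct $Q_k$ is proportional to the identity. Splitting them into $w$ anticommuting sets gives, for real $c_k$,

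$$
\Big\lVert\sum_kc_kQ_k\Big\rVert\le\sqrt w\,\lVert c\rVert. \tag{D1}
$$

Let $\Phi$ and $\Phi'$ be the standard maximally entangled state of $S$ with $m$ environment qubits, with the last environment qubit in $|0\rangle$ and $|1\rangle$ respectively. Put $s=68\sqrt\eta\,\epsilon\le1/8$. For $z\in\{\pm1\}^m$, put $y=sz/\sqrt m$ and

$$
\Phi_z=\tfrac1{\sqrt2}\Phi+\sqrt{\tfrac12-s^2}\;\Phi'+\sum_ky_kQ_k\Phi ,
$$

$$
\Psi_z=\alpha|00\rangle\Phi+\beta|01\rangle\Phi+\gamma|10\rangle\Phi_z .
$$

Here $\beta^2=\eta/4$, $\gamma^2=\eta/(4m)$ and $\alpha^2=1-\beta^2-\gamma^2\ge1/2$.

The block $W_0$ prepares $\Psi_z$, all other $W_\ell$ are identities, and $\theta=0$. The first layer has $m$ rotations, all generated by $Z_1$. Each group supplies one further layer, with generators $X_1X_2Q_k$ and $Y_1Y_2Q_k$. The subscripts 1 and 2 refer to the control qubits. Any remaining parameters are $Z$ rotations of an idle qubit in the first layer, and they decouple. The Hamiltonian is $\mathcal H=Y_1$.

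**Lemma 3.** *The gradient does not depend on $z$. In a fixed orthonormal basis of parameter space, $m$ coordinates of $v$ equal $c_*z_k/\sqrt m$, where $c_*\ge2\epsilon$ does not depend on $z$.*

*Proof.* An orthogonal change of parameters replaces the generators by $\sqrt mZ_1$, some zero generators, and $T_k^\pm=(X_1X_2\pm Y_1Y_2)Q_k/\sqrt2$. We have

$$
\begin{aligned}
T_k^+\Psi_z&=\sqrt2\,\big(\beta|10\rangle Q_k\Phi+\gamma|01\rangle Q_k\Phi_z\big),\\
T_k^-\Psi_z&=\sqrt2\,\alpha|11\rangle Q_k\Phi,\\
i\mathcal H\Psi_z&=-\alpha|10\rangle\Phi-\beta|11\rangle\Phi+\gamma|00\rangle\Phi_z .
\end{aligned}
$$

The $T^-$ directions decouple. The only nonzero gradient component belongs to $\sqrt mZ_1$, and it equals $g_Z=\sqrt{2m}\,\alpha\gamma\ge\sqrt\eta/2$.

Write $k\sim l$ for distinct indices in the same group. Taking traces of Pauli strings gives $\langle\Phi_z|Q_k|\Phi\rangle=y_k$ and $\mathrm{Re}\langle\Phi_z|Q_kQ_l|\Phi_z\rangle=\delta_{kl}+2y_ky_l\mathbf 1_{k\sim l}$. Also $\langle Z_1\rangle=1-2\gamma^2$, and $Z_1$ anticommutes with $T_k^+$. With $k,l$ labelling the $T^+$ directions, we obtain

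$$
\begin{aligned}
\mu_k&=2\sqrt2\,\beta\gamma y_k,\qquad F_{ZZ}=4m\gamma^2(1-\gamma^2)\le\eta,\\
F_{Zk}&=-(1-2\gamma^2)\,\eta\,y_k/\sqrt2,\\
F_{kl}&=2(\beta^2+\gamma^2)\delta_{kl}+4\gamma^2y_ky_l\mathbf 1_{k\sim l}-8\beta^2\gamma^2y_ky_l .
\end{aligned}\tag{D2}
$$

The vector $z$ is an eigenvector of the $T^+$ block, with eigenvalue

$$
\omega=2(\beta^2+\gamma^2)+4\gamma^2s^2(w-1)/m-8\beta^2\gamma^2s^2\le2\eta .
$$

The linear system therefore closes on the $Z$ direction and $z/\sqrt m$. Its off-diagonal entry is $-f$, where $f=(1-2\gamma^2)\eta s/\sqrt2\ge\eta s/(2\sqrt2)$. The determinant is positive and at most $6\eta^2$, so

$$
c_*=\frac{fg_Z}{(F_{ZZ}+\eta)(\omega+\eta)-f^2}\ge\frac s{24\sqrt{2\eta}}\ge2\epsilon.\qquad∎
$$

We now apply Assouad's method [24]. Let $z^k$ be $z$ with sign $k$ flipped, and let $\mathcal P_z$ be the distribution of the protocol's classical record.

Guess each $z_k$ from the sign of the corresponding coordinate of $\hat v$. A wrong guess costs at least $4\epsilon^2/m$ in squared error, so on average at most a quarter of the guesses are wrong. The two error probabilities for $z$ and $z^k$ sum to at least $1-\mathrm{TV}(\mathcal P_z,\mathcal P_{z^k})$. For uniform $z$ and $k$ we conclude that

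$$
\mathbb E\,\mathrm{TV}(\mathcal P_z,\mathcal P_{z^k})\ge\tfrac12,\qquad
\mathbb E_z\sum_k\mathrm{KL}(\mathcal P_z\Vert\mathcal P_{z^k})\ge\frac m2. \tag{D3}
$$

The second inequality follows from the first by the inequalities of Pinsker and Jensen.

We will also use the orthonormal vectors $e_k=|10\rangle Q_k\Phi$. There is a real unit vector $\Psi_*$, orthogonal to all of them and independent of $z$, such that

$$
\Psi_z=\sqrt{1-\delta^2}\,\Psi_*+\frac\delta{\sqrt m}\sum_kz_ke_k,\qquad\delta=\gamma s=\frac{34\eta\epsilon}{\sqrt m}.
$$

Neighbouring states are at distance $\Delta=2\delta/\sqrt m=68\eta\epsilon/m$.

### 2. Hiding the environment

For single-copy protocols we must prevent the environment from being useful. The next lemma uses a permanent inequality in the manner of [25].

**Lemma 4.** *Let $\rho_z$ be $\Psi_z$ with the environment traced out. Let $\mathcal V$ be a Haar-random isometry from the environment into $\mathbb C^M$, drawn once. Fix $n$, and consider $n$ adaptive single-copy measurements. Their record on $(1\otimes\mathcal V)\Psi_z$, averaged over $\mathcal V$, is within total variation $o(1)$ of their record on $\rho_z\otimes1/M$ as $M\to\infty$. The error is uniform over the measurements.*

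*Proof.* Refine the measurements to rank one. First replace $\mathcal V$ by a matrix $\mathcal G$ of independent complex Gaussians of variance $1/M$, and put $\Psi_{\mathcal G}=(1\otimes\mathcal G)\Psi_z$.

A record $o_1,\dots,o_n$ has weight $\mathbb E\prod_t|\langle o_t|\Psi_{\mathcal G}\rangle|^2$. By Wick's theorem, this is the permanent of the covariance matrix of the $n$ amplitudes. The permanent of a positive semidefinite matrix is at least the product of its diagonal entries [26]. That product is the probability of the record on $\rho_z\otimes1/M$. The total weight is $\mathbb E\lVert\Psi_{\mathcal G}\rVert^{2n}$, which tends to one. So the two measures are $o(1)$ apart.

Finally, write $\mathcal G=\mathcal V|\mathcal G|$, where $\mathcal V$ is Haar distributed and $|\mathcal G|\to1$ in every moment. Replacing $\mathcal G$ by $\mathcal V$ changes the averaged $n$-copy operator by $o(1)$ in trace norm. ∎

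### 3. Proof of Theorem 4

Let $n$ denote the cost of the protocol.

**Entrywise model.** Return to the original generators. By the proof of Lemma 3, every available mean is either independent of $z$ or has the form $Cz_k$ or $Cz_kz_l$, with $|C|\le\eta s/m\le1/8$.

Flipping a relevant sign gives relative entropy $C\ln\frac{1+C}{1-C}\le3C^2$. At most two signs are relevant to each repetition. The chain rule and (D3) give $6n(\eta s/m)^2\ge m/2$. Hence $n=\Omega(m^3/(\eta^3\epsilon^2))$.

**Single-copy model.** Let $W_0$ prepare $(1\otimes\mathcal V)\Psi_z$. This changes neither $F$ nor $g$. Each repetition is a measurement of one copy. By Lemma 4, we may assume that it measures $\rho_z$, at the price of a factor $1-o(1)$ in (D3).

Consider a rank-one measurement element $|o\rangle\langle o|$ on the controls and $S$. Define the environment vectors $A=\langle o|\Psi_z\rangle$ and $A_0=\langle o|\big(|10\rangle\Phi\big)$. Put $p=\lVert A\rVert^2$ and $t=\lVert A_0\rVert^2$. The values of $t$ sum to one over the outcomes.

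On $\Phi$, the operator $Q_k$ can be moved to the environment. The probability of the outcome for $z^k$ is therefore $p_k=\lVert A-z_k\Delta Q_kA_0\rVert^2$.

The $\Phi'$ component gives $p\ge\gamma^2t/4$. Hence $\Delta^2t\le16s^2p/m\le p/(4m)$, and so $p_k\ge p/4$. By (D1), $\sum_k(\mathrm{Re}\langle A|Q_kA_0\rangle)^2\le wpt$. Thus

$$
\sum_k(p_k-p)^2\le8\Delta^2wpt+2m\Delta^4t^2\le9w\Delta^2pt .
$$

Relative entropy is at most the $\chi^2$ divergence. Each repetition therefore contributes at most

$$
\sum_o\sum_k\frac{(p_k-p)^2}{p_k}\le36w\Delta^2
$$

to the sum in (D3). The chain rule and $M\to\infty$ give $n\ge r/(72\Delta^2)=\Omega(a\nu^2/(\eta^2\epsilon^2))$.

**Joint model.** Take

$$
W_0=(1-2|\chi_z\rangle\langle\chi_z|)X_1X_2,\qquad\chi_z=\big(|11\rangle|0\rangle-\Psi_z\big)/\sqrt2 .
$$

This unitary prepares $\Psi_z$. Flipping one sign changes it by at most $\sqrt2\Delta$ in operator norm. The purified outputs of a repetition thus differ by at most $\sqrt2D\Delta$, and their root fidelity is at least $1-D^2\Delta^2$. This holds for every classical history.

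Root fidelity is additive over classical branches, multiplicative over tensor products, and nondecreasing under channels. After $n$ repetitions it is therefore at least $1-nD^2\Delta^2$. This gives $\mathrm{TV}(\mathcal P_z,\mathcal P_{z^k})\le\sqrt{2n}\,D\Delta$. By (D3),

$$
n\ge\frac1{8D^2\Delta^2}=\Omega\Big(\frac{\nu^2}{D^2\eta^2\epsilon^2}\Big).
$$

**Coherent model.** We use the adversary method [27], with an encoding similar to the tomography bound of [28]. Choose real orthonormal vectors $f_k$, orthogonal to every $e_l$, with $\sum_kf_k/\sqrt m=\Psi_*$. Let $\Pi_k$ project onto the plane spanned by $f_k$ and $e_k$.

Let $O_z$ rotate each such plane by the angle $z_k\arcsin\delta$, and act trivially elsewhere. Take $W_0=O_zW_*$, where $W_*$ is a fixed real unitary preparing $\Psi_*$. Then $W_0$ prepares $\Psi_z$. It is real, so conjugate calls add nothing.

The operator $O_z^{\mp1}O_{z^k}^{\pm1}-1$ is supported on $\Pi_k$ and has norm $2\delta$. Let $\Theta_z$ be the purified state of the algorithm, and track

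$$
\Sigma=\mathbb E_z\sum_k|\langle\Theta_z|\Theta_{z^k}\rangle| .
$$

Initially $\Sigma=m$, and known operations do not change it. One call, controlled or not, changes it by at most

$$
2\delta\,\mathbb E_z\sum_k\lVert\Pi_k\Theta_z\rVert\,\lVert\Pi_k\Theta_{z^k}\rVert\le2\delta\,\mathbb E_z\sum_k\lVert\Pi_k\Theta_z\rVert^2\le2\delta .
$$

At the end, each overlap is at most $\sqrt{1-\mathrm{TV}^2}$. Concavity and (D3) then give $\Sigma\le\sqrt3\,m/2$. Hence $n\ge m/(15\delta)=\Omega(\nu^{3/2}/(\eta\epsilon))$. ∎

## References

1. J. Stokes, J. Izaac, N. Killoran and G. Carleo, Quantum **4**, 269 (2020).
2. S. McArdle et al., npj Quantum Inf. **5**, 75 (2019).
3. Y. Li and S. C. Benjamin, Phys. Rev. X **7**, 021050 (2017).
4. B. van Straaten and B. Koczor, PRX Quantum **2**, 030324 (2021), arXiv:2005.05172.
5. J. Gacon, C. Zoufal, G. Carleo and S. Woerner, Quantum **5**, 567 (2021).
6. I. Kolotouros and P. Wallden, Quantum **8**, 1503 (2024).
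7. J. Gacon, J. Nys, R. Rossi, S. Woerner and G. Carleo, arXiv:2303.12839.
8. A. A. Anuar, F. Jamet, F. Gironella, F. Simkovic IV and R. Rossi, arXiv:2409.12018.
9. J. Bowles, D. Wierichs and C.-Y. Park, Quantum **9**, 1873 (2025).
10. R. Gómez-Lurbe, arXiv:2505.09818.
11. D. Li, D. Dulal, M. Ohorodnikov, H. Wang and Y. Ding, arXiv:2408.05406.
12. A. Abbas et al., arXiv:2305.13362.
13. F. G. Jeronimo, Q. Huang and L. Liu, arXiv:2608.06345; S. Grewal, A. Pelecanos, J. Spilecki, E. Tang and J. Wright, arXiv:2610.06781.
14. C. Wang, Q. Zhao, X. Yuan and X. Cai, arXiv:2610.24686.
15. P. Rebentrost, M. Mohseni and S. Lloyd, Phys. Rev. Lett. **113**, 130503 (2014).
16. E. Tang, J. Wright and M. Zhandry, arXiv:2510.07622.
17. A. Pelecanos, J. Spilecki, E. Tang and J. Wright, arXiv:2511.15806.
18. M. Hayashi, J. Phys. A **31**, 4633 (1998).
19. S. Chakraborty, A. Morolia and A. Peduri, Quantum **7**, 988 (2023).
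20. A. Rakhlin, O. Shamir and K. Sridharan, ICML (2012). For variational circuits, see A. W. Harrow and J. C. Napp, Phys. Rev. Lett. **126**, 140502 (2021).
21. A. Gilyén, Y. Su, G. H. Low and N. Wiebe, STOC (2019), arXiv:1806.01838.
22. L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013).
23. W. J. Huggins et al., Phys. Rev. Lett. **129**, 240501 (2022).
24. A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009).
25. S. Chen, J. Cotler, H.-Y. Huang and J. Li, FOCS (2021), arXiv:2111.05881.
26. M. Marcus, Bull. Amer. Math. Soc. **69**, 494 (1963).
27. A. Ambainis, J. Comput. Syst. Sci. **64**, 750 (2002).
28. J. van Apeldoorn, A. Cornelissen, A. Gilyén and G. Nannicini, arXiv:2207.08800.
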